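\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist{nolistsep}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\proofstep}[2]{%
  \par\medskip
  \noindent\textbf{Step #1.}\ \emph{#2.}%
  \par\nobreak\smallskip\noindent\ignorespaces
}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{\Large\bf A Short Proof of the Codegree Theorem for Tight Hamiltonian Cycles in Uniformly Dense $3$-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

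\maketitle

\begin{abstract}
  Chen, Han and Liu proved that, for all $d,\alpha>0$ and all small enough $\rho$, a large $(\rho,d)$-dense $3$-graph with $n$ vertices and minimum codegree at least $(1/3+\alpha)n$ has a tight Hamiltonian cycle.
  We give a short, self-contained proof of this theorem.
  It needs no regularity lemma, no general embedding theorem and no analysis of tight components; the only outside tools are the inequalities of Jensen, Markov and Chernoff.
  The main point is that linearly many vertices have a link graph that is robustly connected and contains many triangles.
  Connectors and absorbers can then be written down explicitly from walks in these links.
\end{abstract}

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a Hamiltonian cycle in a graph with $n\ge3$ vertices.
In a $3$-uniform hypergraph, or $3$-graph, a \emph{tight Hamiltonian cycle} is a cyclic ordering of all vertices in which any three consecutive vertices form an edge.
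R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} showed that minimum codegree $(1/2+o(1))n$ forces such a cycle.
Reiher, R\"odl, Ruci\'nski, Schacht and Szemer\'edi~\cite{RRRSS} showed that minimum vertex degree $(5/9+o(1))\binom n2$ does too.
Neither constant can be improved.

One can ask for less when the edges are well distributed, in a sense that goes back to Erd\H{o}s and S\'os~\cite{ES}.
Write $e_H(X_1,X_2,X_3)$ for the number of $(x_1,x_2,x_3)\in X_1\times X_2\times X_3$ such that $x_1x_2x_3$ is an edge of $H$.
We say that a $3$-graph $H$ with $n$ vertices is \emph{$(\rho,d)$-dense} if
\[
  e_H(X_1,X_2,X_3)\ge d|X_1||X_2||X_3|-\rho n^3
  \qquad\text{for all }X_1,X_2,X_3\subseteq V(H).
\]
Lenz, Mubayi and Mycroft~\cite{LMM} found loose Hamiltonian cycles under this condition and a weak degree condition.
Aigner-Horev and Levy~\cite{AHL} and Ara\'ujo, Piga and Schacht~\cite{APS} found tight ones under stronger notions of density.
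Answering a question from~\cite{AHL}, Chen, Han and Liu~\cite{CHL} proved the following theorem, and showed that $1/3$ cannot be replaced by a smaller constant.

\begin{theorem}[\cite{CHL}]\label{thm:main}
  Given $d,\alpha>0$, there are $\rho>0$ and $n_0\in\mathbb N$ with the following property.
  If $H$ is a $(\rho,d)$-dense $3$-graph with $n\ge n_0$ vertices and $\delta_2(H)\ge\left(\frac13+\alpha\right)n$, then $H$ has a tight Hamiltonian cycle.
\end{theorem}

The proof in~\cite{CHL} uses the regular slice lemma~\cite{ABCM} to sort the ordered pairs into at most two connection classes, and then distinguishes cases according to how the classes interact.
It also uses weak regularity, the hypergraph removal lemma, a path cover theorem of Han~\cite{Han22} and the argument of Piga, Sanhueza-Matamala and Schacht~\cite{PSS} for tight cycles of length ten.
Theorem~\ref{thm:main} is also contained in the work of Shu~\cite{Shu}, who determines the codegree threshold for every $d$.
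For $d\le1/3$, Shu combines regular slices with the Hamilton framework theorem of Lang and Sanhueza-Matamala~\cite{LS}.
Lin, Wang and Zhou~\cite{LWZ} use that theorem and multicolor regularity to treat the range in which both $d$ and $\delta_2(H)/n$ exceed $0.3176\ldots$, the real root of $x=(1-x)^3$.

Our contribution is a proof of Theorem~\ref{thm:main} that uses none of these results.
Section~\ref{sec:prelim} contains notation and three standard facts, all with proofs.
The structural input is proved in Section~\ref{sec:links}.
Sections~\ref{sec:connect}, \ref{sec:absorb} and~\ref{sec:cover} give the connectors, the absorbers and the path cover, which are assembled in Section~\ref{sec:proof}.
Section~\ref{sec:remarks} comments on the constants.

\subsection*{Proof sketch of Theorem~\ref{thm:main}}

We follow the absorbing method of~\cite{RRS}.
We do not try to decide which pairs of vertices can be connected.
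Instead we name one explicit set of pairs and make all our paths end in it.

\proofstep{1}{Well-connected links}
A count of triples in the style of Goodman~\cite{Goodman} gives linearly many vertices with robustly connected links.
Uniform density puts many edges inside this set, and these edges create triangles in the links.
We obtain a linear set $A$ such that, in the link of each $a\in A$, any two vertices are joined by many walks of length $15$.
We call a pair \emph{anchored} if it forms an edge with many vertices of $A$.

The count, and the use of the resulting set as the third set in the density condition, come from~\cite[Section~7.1]{CHL}.
There they are applied to the coloring by connection classes, and only in one of the cases.
Applying the count directly to the links is what removes both the classes and the case distinction.

\proofstep{2}{Connecting}
A walk in the link of $a$ becomes a tight walk when $a$ is inserted after every second vertex.
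This device, and the idea of connecting only those pairs that lie in many well-connected links, are taken from~\cite{RRRSS}.
An edge through two vertices of $A$ lets us pass from one link to the other in two ways, whose lengths differ by one.
So any two disjoint anchored pairs can be connected with either $47$ or $48$ vertices, and this choice takes care of divisibility by $3$.

\proofstep{3}{Absorbing}
A walk of odd length from $u$ to $v$ in the link of $a$ yields a tight walk that can take in $u$, $v$ and one more copy of $a$.
Two such gadgets run forwards and one run backwards absorb an arbitrary triple.
This is an explicit form of the cancellation behind lattice-based absorption~\cite{Han17}.

\proofstep{4}{Covering}
Every linear set contains many anchored pairs.
Each of them forms edges with more than a third of the vertices, so a small path can be traded for a longer one as long as linearly many vertices are uncovered.
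This is a simplified version of the exchange argument in~\cite{RRRSS}.

\section{Preliminaries}\label{sec:prelim}

Let $H=(V,E)$ be a $3$-graph with $|V|=n$.
For distinct $x,y\in V$, put $N(xy)\coloneqq\{z:xyz\in E\}$, so that $\delta_2(H)$ is the minimum of $|N(xy)|$.
The \emph{link} $L_a$ of a vertex $a$ is the graph on $V\setminus\{a\}$ with edge set $\{xy:axy\in E\}$.
The neighborhood of $x$ in $L_a$ is $N(ax)$.
The \emph{length} of a walk in a graph is its number of steps.

A \emph{tight walk} is a sequence $v_1\dots v_m$ of vertices in which any three consecutive terms form an edge.
It is a \emph{tight path} if its terms are distinct.
Its \emph{end pairs} are $(v_1,v_2)$ and $(v_{m-1},v_m)$.
For a vertex $a$ and a sequence $W=w_1\dots w_{2k}$, put
\[
  a*W\coloneqq w_1w_2\,a\,w_3w_4\,a\cdots a\,w_{2k-1}w_{2k}.
\]
This sequence has $3k-1$ terms.
If $W$ is a walk in $L_a$, then $a*W$ is a tight walk, because any three consecutive terms consist of $a$ and two consecutive terms of $W$.

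Making $d$ or $\alpha$ smaller strengthens Theorem~\ref{thm:main}, so we fix $0<d,\alpha\le1/10$.
\emph{From now on, $H$ is $(\rho,d)$-dense with $\rho\le d\alpha^3/2$, we have $\delta_2(H)\ge(1/3+\alpha)n$, and $n$ is sufficiently large.}
We write $\Omega(n^k)$ for a quantity that is at least $cn^k$, where $c>0$ depends only on $d$ and $\alpha$.

Our first fact is familiar from work on codegree $n/3$; see~\cite{GHM,Han22,PSS}.

\begin{fact}\label{fact:three}
  Among any three subsets of $V$ of size at least $(1/3+\alpha)n$, some two have at least $\alpha n$ common elements.
\end{fact}

\begin{proof}
  Otherwise their union has more than $(1+3\alpha)n-3\alpha n=n$ elements.
\end{proof}

To turn walks with repeated vertices into paths, we use the convexity argument of Erd\H{o}s~\cite{Erdos}.
Let $\xi_1,\dots,\xi_k$ be variables, and let $\F\subseteq V^k$ be a set of assignments of vertices to them.
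A \emph{word} is a finite sequence of symbols, each of which is a variable or a fixed vertex.
A \emph{box} of $\F$ is a product $X_1\times\dots\times X_k\subseteq\F$ of nonempty sets.
A \emph{clone} of a word in this box is obtained by replacing each occurrence of each $\xi_i$ by an element of $X_i$.
Different occurrences may receive different elements.

\begin{lemma}[Cloning lemma]\label{lem:clone}
  Let $\F\subseteq V^k$ with $|\F|\ge cn^k$, and let $W$ be a word in which variables occupy $m$ positions.
  \begin{enumerate}[label=\rm(\roman*)]
    \item The word $W$ has at least $c^{m^k}n^m$ clones in boxes of $\F$.
    \item If every assignment in $\F$ turns $W$ into a tight walk, then all its clones in boxes of $\F$ are tight walks.
      The same holds for walks in a fixed graph.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Pick $x_{i,j}\in V$ for $i\in[k]$ and $j\in[m]$ independently and uniformly, and put $X_i=\{x_{i,1},\dots,x_{i,m}\}$.
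  For $0\le i\le k$, let $p_i$ be the probability that
  \[
    X_1\times\dots\times X_i\times\{x_{i+1,1}\}\times\dots\times\{x_{k,1}\}\subseteq\F.
  \]
  Then $p_0\ge c$.
  Condition on all choices other than $x_{i,1},\dots,x_{i,m}$.
  If the event defining $p_{i-1}$ has conditional probability $q$, then the event defining $p_i$ has conditional probability $q^m$.
  Jensen's inequality gives $p_i\ge p_{i-1}^m$, and hence $p_k\ge c^{m^k}$.
  Now fill the $j$th variable position of $W$ with $x_{i,j}$, where $\xi_i$ is the variable standing there.
  This filling is uniform on $V^m$, and it is a clone in a box of $\F$ with probability at least $p_k$.
  This proves~(i).

  In~(ii), any three consecutive symbols of $W$ are distinct, since they are assigned an edge.
  So their values in a clone agree with a single assignment from the box, and therefore form an edge.
  For a graph, argue with two consecutive symbols.
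\end{proof}

Only $O(n^{m-1})$ fillings of the $m$ variable positions repeat a vertex or meet a given set of bounded size.
We may therefore discard all such clones, and we call the remaining ones \emph{injective}.

The last tool is the usual random selection from~\cite{RRS}.

\begin{lemma}[Selection lemma]\label{lem:select}
  Let $k\in\mathbb N$, $c>0$ and $0<\eta\le c/(4k^2)$, and let $n$ be sufficiently large.
  Let $\F_1,\dots,\F_M\subseteq V^k$, where $M\le n^5$, each consist of at least $cn^k$ tuples of distinct vertices.
  Then $\bigcup_i\F_i$ contains a family of at most $\eta n$ pairwise vertex-disjoint tuples that has at least $c\eta n/4$ members in each $\F_i$.
\end{lemma}

\begin{proof}
  Draw $\lfloor\eta n\rfloor$ tuples from $V^k$ independently and uniformly.
  By Chernoff's inequality and the union bound, with probability $1-o(1)$ each $\F_i$ receives at least $c\eta n/2$ draws.
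  The expected number of pairs of draws that share a vertex is at most $k^2\eta^2n/2$.
  By Markov's inequality, with probability at least $1/2$ there are at most $k^2\eta^2n\le c\eta n/4$ such pairs.
  Fix an outcome with both properties.
  Delete one draw from each such pair, and delete all draws outside $\bigcup_i\F_i$.
\end{proof}

\section{Well-connected links}\label{sec:links}

The following lemma is all that we need to know about the structure of $H$.

\begin{lemma}\label{lem:links}
  There are a constant $\beta=\beta(d,\alpha)\in(0,1)$ and a set $A\subseteq V$ with $|A|\ge\beta n$ such that the following holds.
  For all $a\in A$ and $u,v\in V\setminus\{a\}$, there are at least $\beta n^{14}$ sequences $P\in V^{14}$ for which $uPv$ is a walk in $L_a$.
\end{lemma}

Call two vertices of $L_a$ \emph{close} if they are adjacent in $L_a$ or have at least $\alpha n$ common neighbors in $L_a$, and \emph{far} otherwise.
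Let $f(a)$ be the number of unordered far pairs in $L_a$, and put
\[
  A_0\coloneqq\{a\in V: f(a)\le 2n^2/9\}.
\]

\begin{lemma}\label{lem:count}
  We have $|A_0|\ge\alpha n$.
\end{lemma}

\begin{proof}
  The sum $\sum_a f(a)$ counts the ways to choose a triple and one of its vertices so that the other two are far in the link of the chosen one.
  An edge of $H$ contributes nothing.
  Any other triple $xyz$ contributes at most $2$.
  Indeed, by Fact~\ref{fact:three} and symmetry we may assume that $|N(xy)\cap N(xz)|\ge\alpha n$, and then $y$ and $z$ are close in $L_x$.
  Each pair lies in at most $(2/3-\alpha)n$ non-edges, so
  \[
    \sum_{a\in V}f(a)\le 2\cdot\frac13\binom n2\left(\frac23-\alpha\right)n
    \le\left(1-\frac{3\alpha}2\right)n\cdot\frac{2n^2}9.
  \]
  Hence at most $(1-3\alpha/2)n$ vertices lie outside $A_0$.
\end{proof}

\begin{lemma}\label{lem:short}
  Let $a\in A_0$ and $u,v\in V\setminus\{a\}$.
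  For some $j\in[6]$, the graph $L_a$ has $\Omega(n^{j-1})$ walks of length $j$ from $u$ to $v$.
\end{lemma}

\begin{proof}
  If $|N(au)\cap N(av)|\ge\alpha n/2$, take $j=2$.
  Otherwise, Fact~\ref{fact:three} applied to $N(au)$, $N(av)$ and $N(az)$ shows that every vertex $z$ of $L_a$ is close to $u$ or to $v$.
  So there is a partition $V\setminus\{a\}=X\cup Y$ with $N(au)\subseteq X$ and $N(av)\setminus N(au)\subseteq Y$, in which all of $X$ is close to $u$ and all of $Y$ is close to $v$.
  Both parts have size at least $(1/3+\alpha/2)n$, so
  \[
    |X||Y|\ge\left(\frac13+\frac\alpha2\right)n\cdot\left(\left(\frac23-\frac\alpha2\right)n-1\right)
    \ge\left(\frac29+\frac\alpha8\right)n^2.
  \]
  Since $a\in A_0$, at least $\alpha n^2/8$ pairs $(x,y)\in X\times Y$ are close.

  Two close vertices are joined by at least $\alpha n^{i-1}$ walks of length $i$, for some $i\in\{1,2\}$.
  For each close pair $(x,y)\in X\times Y$, record these lengths $(i_1,i_2,i_3)$ for the three pairs $(u,x)$, $(x,y)$ and $(y,v)$.
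  At least $\alpha n^2/64$ pairs $(x,y)$ have the same record.
  Concatenation gives at least $\alpha^4n^{j-1}/64$ walks of length $j=i_1+i_2+i_3$ from $u$ to $v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:links}]
  By Lemma~\ref{lem:count} and uniform density, $e_H(A_0,A_0,A_0)\ge d\alpha^3n^3/2$.
  By Fact~\ref{fact:three}, each edge inside $A_0$ can be written as $axy$ with $|N(ax)\cap N(ay)|\ge\alpha n$, and then $xy$ lies in at least $\alpha n$ triangles of $L_a$.
  So the links of the vertices in $A_0$ contain $\Omega(n^4)$ triangles in total.
  Each link contains at most $n^3$, so there is a set $A\subseteq A_0$ of size $\Omega(n)$ such that $L_a$ has $\Omega(n^3)$ triangles for every $a\in A$.

  Fix $a\in A$ and $u,v\in V\setminus\{a\}$.
  By Lemma~\ref{lem:short} and the pigeonhole principle, there are $i,j\in[6]$ and $\Omega(n^3)$ ordered triangles $(z,p,q)$ in $L_a$ such that $L_a$ has $\Omega(n^{i-1})$ walks of length $i$ from $u$ to $z$ and $\Omega(n^{j-1})$ walks of length $j$ from $z$ to $v$.
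  Regard $z,p,q$ and the inner vertices of these two walks as $i+j+1$ variables; we have found $\Omega(n^{i+j+1})$ assignments.
  A triangle has closed walks at $z$ of every length at least $2$: start with $zpz$ or $zpqz$ and append $pz$ repeatedly.
  Insert one of length $15-i-j$ between the two walks.
  This gives a word that starts with $u$, ends with $v$, has $14$ variable positions in between, and is a walk in $L_a$ under each of our assignments.
  Lemma~\ref{lem:clone} gives $\Omega(n^{14})$ walks of the required form.
\end{proof}

\section{The connecting lemma}\label{sec:connect}

Fix $A$ and $\beta$ from Lemma~\ref{lem:links} for the rest of the proof, and put $\eps\coloneqq d\beta^6/24$.

\begin{defn}
  A pair $xy$, in either order, is \emph{anchored} if $|N(xy)\cap A|\ge\eps n$.
  An \emph{$m$-connector} from $(x_1,x_2)$ to $(y_1,y_2)$ is a sequence $Q\in V^m$ such that $x_1x_2Qy_1y_2$ is a tight path.
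\end{defn}

\begin{lemma}\label{lem:connect}
  Let $(x_1,x_2)$ and $(y_1,y_2)$ be disjoint anchored pairs, and let $m\in\{47,48\}$.
  Then the number of $m$-connectors from $(x_1,x_2)$ to $(y_1,y_2)$ is $\Omega(n^m)$.
\end{lemma}

\begin{proof}
  Choose distinct $a\in A\cap N(x_1x_2)$ and $b\in A\cap N(y_1y_2)$, and then choose $v\in N(ab)$.
  There are $\Omega(n^3)$ choices.
  Below, $P$ and $P'$ are sequences in $V^{14}$ given by Lemma~\ref{lem:links}.

  For $m=48$, choose walks $x_2Pv$ in $L_a$ and $vP'y_1$ in $L_b$.
  Then
  \[
    a*(x_1x_2Pvb)=x_1x_2\,a\cdots a\,v\,b
    \quad\text{and}\quad
    b*(avP'y_1y_2)=a\,v\,b\cdots b\,y_1y_2
  \]
  are tight walks with $26$ terms each.
  Since $abv\in E$, their concatenation is a tight walk with $52$ terms.

  For $m=47$, choose walks $x_2Pb$ in $L_a$ and $aP'y_1$ in $L_b$.
  Then
  \[
    a*(x_1x_2Pbv)=x_1x_2\,a\cdots a\,b\,v
    \quad\text{and}\quad
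    b*(vaP'y_1y_2)=v\,a\,b\cdots b\,y_1y_2
  \]
  are tight walks.
  Identify the last term of the first with the first term of the second.
  The only new triple is $bva\in E$, so we get a tight walk with $51$ terms.

  In both cases, regard $a,b,v$ and the entries of $P$ and $P'$ as $31$ variables.
  We have a word with $m$ variable positions between $x_1x_2$ and $y_1y_2$, which is a tight walk under $\Omega(n^{31})$ assignments.
  By Lemma~\ref{lem:clone}, it has $\Omega(n^m)$ injective clones whose variable positions avoid $x_1,x_2,y_1,y_2$, and these are tight paths.
\end{proof}

\section{Absorption}\label{sec:absorb}

\begin{defn}
  An \emph{absorber} for a $3$-set $S\subseteq V$ is a sequence of $144$ distinct vertices outside $S$ with the following properties.
  \begin{enumerate}[label=\rm(\roman*)]
    \item Its consecutive segments $T_1,T_2,T_3$, with $47$, $47$ and $50$ vertices, are tight paths with anchored end pairs.
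    \item These $144$ vertices and $S$ together can be partitioned into tight paths $T_1',T_2',T_3'$ such that $T_i'$ has the same end pairs as $T_i$ for each $i$.
  \end{enumerate}
\end{defn}

\begin{lemma}\label{lem:absorb}
  Every $3$-set $S\subseteq V$ has $\Omega(n^{144})$ absorbers.
\end{lemma}

\begin{proof}
  We begin with the gadget.
  Let $uPv$ be a walk in $L_a$, where $P=p_1\dots p_{14}$.
  Writing $(xy)^2$ for $xyxy$, put
  \begin{align*}
    W^-&\coloneqq p_1p_2\ \ (p_1p_2)^2\,(p_3p_4)^2\cdots(p_{13}p_{14})^2\ \ p_{13}p_{14},\\
    W^+&\coloneqq p_1p_2\ \ p_1\,u\,p_1\,(p_2p_3)^2\,(p_4p_5)^2\cdots(p_{12}p_{13})^2\,p_{14}\,v\,p_{14}\ \ p_{13}p_{14}.
  \end{align*}
  These are walks in $L_a$ with $32$ and $34$ terms.
  Between the first two and the last two terms, each $p_j$ occurs exactly twice in each of them.
  Hence $G^-\coloneqq a*W^-$ and $G^+\coloneqq a*W^+$ are tight walks with $47$ and $50$ terms, and both have end pairs $(p_1,p_2)$ and $(p_{13},p_{14})$.
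  As multisets of symbols,
  \begin{equation}\label{eq:gadget}
    G^+=G^-+\{u,v,a\}.
  \end{equation}

  Now let $S=\{s_1,s_2,s_3\}$.
  Choose distinct $a_1,a_2,a_3\in A\setminus S$ and sequences $P_1,P_2,P_3\in V^{14}$ such that
  \[
    s_1P_1s_2,\qquad s_3P_2a_3,\qquad a_1P_3a_2
  \]
  are walks in $L_{a_1}$, $L_{a_2}$ and $L_{a_3}$, respectively.
  Regard the $a_i$ and the entries of the $P_i$ as $45$ variables.
  Lemma~\ref{lem:links} gives at least $\beta^6n^{45}/2$ assignments.
  If an end pair $xy$ of $P_i$ is not anchored, then $a_i\in A\cap N(xy)$ has fewer than $\eps n$ possible values once the other variables are fixed.
  So at most $6\eps n^{45}\le\beta^6n^{45}/4$ assignments have an end pair of some $P_i$ that is not anchored.
  Let $\F$ consist of the other $\Omega(n^{45})$ assignments.

  Let $G_i^-$ and $G_i^+$ be the words that the gadget produces from the $i$th walk.
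  By~\eqref{eq:gadget}, passing from $G_1^-,G_2^-,G_3^+$ to $G_1^+,G_2^+,G_3^-$ changes the total multiset of symbols by
  \begin{equation}\label{eq:cancel}
    \{s_1,s_2,a_1\}+\{s_3,a_3,a_2\}-\{a_1,a_2,a_3\}=\{s_1,s_2,s_3\}.
  \end{equation}
  All $144$ positions of the word $G_1^-G_2^-G_3^+$ hold variables.
  By Lemma~\ref{lem:clone}(i), this word has $\Omega(n^{144})$ injective clones that avoid $S$.

  Let $T_1T_2T_3$ be one of them, and fix a box of $\F$ in which it is a clone.
  Each $T_i$ is a tight path by Lemma~\ref{lem:clone}(ii).
  Each of its end pairs is anchored, as it is an end pair of $P_i$ under some assignment from the box.
  By~\eqref{eq:cancel}, we can move the $144$ vertices bijectively to the variable positions of $G_1^+,G_2^+,G_3^-$, so that every vertex still replaces the same variable and the twelve vertices in end pairs stay in place.
  The remaining three positions hold $s_1,s_2,s_3$.
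  This gives clones $T_1',T_2',T_3'$ in the same box, which are tight paths by Lemma~\ref{lem:clone}(ii).
  So $T_1T_2T_3$ is an absorber for $S$.
\end{proof}

\section{The path cover lemma}\label{sec:cover}

\begin{lemma}\label{lem:cover}
  Let $\gamma>0$, let $t\ge2$ be an integer, and suppose that $\rho\le\eps\gamma^2/2$ and that $n$ is sufficiently large.
  For every $Z\subseteq V$ with $|Z|\le\alpha n/4$, all but at most $\gamma n+n/t$ vertices of $V\setminus Z$ can be covered by at most $n/t$ vertex-disjoint tight paths in $V\setminus Z$, each with at least five vertices and with anchored end pairs.
\end{lemma}

\begin{proof}
  A \emph{tile} is a tight path $x_1y_1z_1\dots x_sy_sz_s$ with $t\le s<2t$ in which every pair $x_iy_i$ is anchored.
  Choose vertex-disjoint tiles in $V\setminus Z$ that cover as many vertices as possible, and let $U$ be the uncovered part of $V\setminus Z$.
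  There are at most $n/t$ tiles, and deleting the last vertex of a tile leaves a path with anchored end pairs.
  So it suffices to show that $|U|\le\gamma n$.

  Suppose not, and let $g$ be the number of ordered anchored pairs in $U$.
  Then
  \[
    d\beta n|U|^2-\rho n^3\le e_H(U,U,A)\le gn+\eps n|U|^2.
  \]
  Since $d\beta\ge2\eps$, we obtain $g\ge\eps|U|^2-\rho n^2\ge\eps\gamma^2n^2/2$.

  Split $U$ into sets of size $3t$, leaving fewer than $3t$ vertices over.
  Call these sets and the vertex sets of the chosen tiles \emph{blocks}.
  There are at most $n/(3t)$ blocks, each with fewer than $6t$ vertices.
  For a pair $xy$, let $r(xy)$ be the number of blocks $B$ with $|N(xy)\cap B|>|B|/3$.
  Then
  \[
    \left(\frac13+\alpha\right)n\le|N(xy)|\le|Z|+3t+\frac n3+6t\,r(xy),
  \]
  so $r(xy)\ge\alpha n/(12t)$.
  By averaging, some block $B$, say with $3s$ vertices, satisfies $|N(xy)\cap B|\ge s+1$ for at least $\alpha g/4$ ordered anchored pairs $(x,y)$ in $U$.
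  By the pigeonhole principle, there are distinct $z_1,\dots,z_{s+1}\in B$ and a set $\F$ of at least $2^{-6t}\alpha g/4$ of these pairs such that $z_1,\dots,z_{s+1}\in N(xy)$ for all $(x,y)\in\F$.

  Apply Lemma~\ref{lem:clone}(i) to $\F$ and the word $\xi_1\xi_2$ repeated $s+1$ times.
  As $n$ is large, we find distinct $x_1,y_1,\dots,x_{s+1},y_{s+1}\in U\setminus B$ with $(x_i,y_j)\in\F$ for all $i,j$.
  Then $x_1y_1z_1\dots x_{s+1}y_{s+1}z_{s+1}$ is a tight path with $|B|+3$ vertices, all in $U\cup B$.
  It is a tile if $s+1<2t$, and it splits into two tiles if $s+1=2t$.
  Add it to our family, and remove the tile on $B$ if there is one.
  This covers more vertices, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $c=c(d,\alpha)\in(0,1)$ be such that Lemma~\ref{lem:connect} gives at least $cn^m$ connectors and Lemma~\ref{lem:absorb} gives at least $cn^{144}$ absorbers.
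  Put
  \[
    \eta\coloneqq\frac{c\alpha}{10^5},\qquad
    \gamma\coloneqq\frac{c\eta}{200},\qquad
    t\coloneqq\left\lceil\frac{32}{c\gamma}\right\rceil,\qquad
    \rho\coloneqq\min\left\{\frac{d\alpha^3}2,\frac{\eps\gamma^2}2\right\},
  \]
  and let $n$ be sufficiently large.
  A set of at most $300\eta n$ vertices meets at most $48\cdot300\eta n^m\le cn^m/2$ sequences in $V^m$ for $m\in\{47,48\}$.
  So at least $cn^m/2$ of the connectors in Lemma~\ref{lem:connect} avoid any such set.

  \proofstep{1}{The absorbing path}
  Lemma~\ref{lem:select} gives a family $\mathcal S$ of at most $\eta n$ vertex-disjoint absorbers that contains at least $c\eta n/4$ absorbers for every $3$-set.
  Join their $3|\mathcal S|$ segments one after another by $47$-connectors, each avoiding all absorbers in $\mathcal S$ and all earlier connectors.
  This is possible because at most $(144+3\cdot47)\eta n\le300\eta n$ vertices are ever used.
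  We obtain a tight path $P_0$ with anchored end pairs and at most $300\eta n$ vertices.

  \proofstep{2}{The reservoir}
  A \emph{request} consists of a first and a second ordered anchored pair, disjoint from each other, and a number $m\in\{47,48\}$.
  A sequence of $48$ distinct vertices outside $P_0$ \emph{serves} the request if its first $m$ terms form an $m$-connector from the first pair to the second.
  There are at most $2n^4$ requests, and each is served by at least $cn^{48}/4$ sequences.
  By Lemma~\ref{lem:select}, there is a family $\mathcal R$ of at most $\gamma n$ vertex-disjoint sequences outside $P_0$ such that every request is served by at least $c\gamma n/16$ of them.

  \proofstep{3}{An almost spanning cycle}
  Let $Z$ consist of the vertices of $P_0$ and of $\mathcal R$, so that $|Z|\le300\eta n+48\gamma n\le\alpha n/4$.
  Lemma~\ref{lem:cover} gives paths $P_1,\dots,P_r$ in $V\setminus Z$, where $1\le r\le n/t$.
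  Since $r+1\le c\gamma n/16$, we can join $P_0,P_1,\dots,P_r$ cyclically, using a new member of $\mathcal R$ for each connection.
  There are at least two connections, and each can be given $47$ or $48$ vertices as we please.
  We choose these numbers so that the resulting tight cycle $\Gamma$ satisfies $|V(\Gamma)|\equiv n\pmod3$.

  \proofstep{4}{Absorbing the remaining vertices}
  The number of vertices outside $\Gamma$ is a multiple of $3$, and it is at most
  \[
    48\gamma n+\gamma n+n/t\le50\gamma n=c\eta n/4.
  \]
  Split these vertices into triples, and greedily give each triple an absorber of its own from $\mathcal S$.
  For each absorber used, replace the segments $T_1,T_2,T_3$ of $\Gamma$ by $T_1',T_2',T_3'$.
  The segments are disjoint and keep their end pairs, so the result is a tight cycle.
  It contains every vertex of $H$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

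Uniform density was used twice: for $e_H(A_0,A_0,A_0)$ in Lemma~\ref{lem:links} and for $e_H(U,U,A)$ in Lemma~\ref{lem:cover}.
The bound $n/3$ was used in Fact~\ref{fact:three}, in the two counts of Section~\ref{sec:links} and in the exchange of Section~\ref{sec:cover}.
In particular, this argument does not give the thresholds below $n/3$ that were found in~\cite{LWZ,Shu} for larger $d$.

The proof also gives reasonable constants.
Before Section~\ref{sec:cover}, Lemma~\ref{lem:clone} is applied only with $k\le45$ and $m\le144$.
So $\beta$, $\eps$, $c$, $\eta$, $\gamma$, $1/t$ and $\rho$ can all be taken to be at least a fixed power of $d\alpha$.
The only requirement on $n$ that is not polynomial comes from the application of Lemma~\ref{lem:clone} in Lemma~\ref{lem:cover}, where $k=2$ and $m\le4t$.
Hence, for $d,\alpha\le1/10$, Theorem~\ref{thm:main} holds with $\rho=(d\alpha)^C$ and $n_0=\lceil\exp((d\alpha)^{-C})\rceil$ for an absolute constant $C$.

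\begin{problem}
  Can $1/\rho$ and $n_0$ in Theorem~\ref{thm:main} both be bounded by a polynomial in $1/(d\alpha)$?
\end{problem}

\end{document}
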